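\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\small

\title{\bf The simplex method for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Let $P\subseteq\R^d$ be the feasible region of a linear program whose $m$ constraints are drawn independently from an arbitrary log-concave distribution. We prove that the projection of $P$ onto any fixed plane has at most
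$$Cd^6m^{1/3}$$
vertices in expectation, where $C$ is an absolute constant. No symmetry, smoothness or conditioning of the distribution is assumed, and the exponent $1/3$ is optimal in every dimension $d\ge2$. It follows that the shadow vertex simplex method solves such a program in an expected number of $O(d^7m^{1/3})$ pivot steps. Thus Borgwardt's polynomial average-case bound for rotation-invariant distributions has an analogue for all log-concave measures. We also bound the number of edges of a planar section of a log-concave random polytope, and we show that $m^{1/3}$ can be replaced by $\log^2m$ when the entries of the constraint matrix are independent and uniform on an interval.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The purpose of this paper is to prove that the simplex method is polynomial on average for every log-concave distribution of the constraints. We first recall Borgwardt's theorem for rotation-invariant distributions and the work that followed it.

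The letter $C$ denotes an absolute constant, not necessarily the same at each occurrence. We consider linear programs
\begin{equation}\label{eq:lp}
\text{maximize }\ip{c}{x}\quad\text{over}\quad P=\{x\in\R^d:\ip{a_i}{x}\le b_i,\ 1\le i\le m\},
\end{equation}
where $m>d\ge2$ and $c\ne0$. The shadow vertex rule of Gass and Saaty~\cite{GS55} moves the objective inside a two-dimensional subspace $W$ and follows the optimal vertex. We write $S(P,W)$ for the number of vertices of $P$ that maximize some non-zero objective from $W$, and call it the shadow size. It bounds both the number of vertices of the projection of $P$ onto $W$ and the length of the path followed by the rule. In the worst case it is exponential in $d$ (see \cite{Gol83,AZ99}). On average, Borgwardt~\cite{Bor82,Bor87,Bor99} proved the following.

\begin{theorem}\label{th:borgwardt}
Let $b_1=\cdots=b_m=1$, and let $a_1,\ldots,a_m$ be independent with a common rotation-invariant distribution on $\R^d\setminus\{0\}$. Then, for every fixed plane $W$,
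$$\E\,S(P,W)\le Cd^2m^{1/(d-1)}.$$
\end{theorem}

Combined with his dimension-by-dimension algorithm, this gives a simplex method with a polynomial expected number of pivot steps. The other classical average-case analyses also rest on a symmetry. Smale~\cite{Sma83} works with spherically symmetric data, and the quadratic bounds of \cite{AM85,Tod86,AKS87} require invariance of the distribution under reversal of the inequalities.

A second line of work replaces symmetry by smoothness. Spielman and Teng~\cite{ST04} obtained a polynomial bound for Gaussian perturbations of an arbitrary program, and their estimate was improved in \cite{Ver09,DH20,HLZ25,BH25}. Dadush and Huiberts~\cite{DH20} treat more general densities, but their bound involves the Lipschitz constant of the logarithm of the density. They point out that bounded distributions, such as the uniform one, are outside the scope of their method, and they ask for an analysis that covers them. As far as we know, this problem has been open even on average: no polynomial bound for $\E\,S(P,W)$ was available for rows that are uniform in a general convex body, or in a cube.

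\medskip

\noindent\textbf{Main results.} We solve the average-case problem for all log-concave measures. We call the program \eqref{eq:lp} \emph{log-concave} if the vectors $(a_i,b_i)$ are independent and identically distributed, and one of the following holds: either $(a_i,b_i)$ has a log-concave density on $\R^{d+1}$, or $b_i=1$ and $a_i$ has a log-concave density on $\R^d$. The objective $c$ is fixed and arbitrary.

\begin{theorem}\label{th:intro-shadow}
For every log-concave program and every fixed two-dimensional subspace $W\subseteq\R^d$,
$$\E\,S(P,W)\le Cd^6m^{1/3}.$$
The exponent $1/3$ is optimal for each $d\ge2$.
\end{theorem}

The bound does not involve the mean or the covariance of the rows, or the position of $W$. The proof is completed in Section~\ref{sec:programs}, and the example that shows optimality is the uniform measure on a cylinder (see Theorem~\ref{th:cylinder}).

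\begin{theorem}\label{th:intro-algorithm}
The dimension-by-dimension shadow vertex method solves every log-concave program in an expected number of at most $Cd^7m^{1/3}$ pivot steps. It returns an optimal vertex, or a certificate that the program or its dual is infeasible.
\end{theorem}

The algorithm is the known one, recalled in Section~\ref{sec:programs}. It uses no information about the distribution.

The preceding results have a counterpart for random polytopes. The convex hull of $m$ uniform points in a planar convex body has $O(m^{1/3})$ edges on average \cite{RS63,BL88}. In $\R^d$ the expected number of facets is $O_d(m^{(d-1)/(d+1)})$, by \cite{BL88,Bar89}. We show that the planar estimate persists for every planar section in every dimension, with a polynomial constant.

\begin{theorem}\label{th:intro-section}
Let $X_1,\ldots,X_m$ be independent random vectors with a common log-concave density on $\R^d$. For every fixed two-dimensional affine plane $W$, the expected number of edges of $\conv\{X_1,\ldots,X_m\}\cap W$ is at most $Cd^6m^{1/3}$.
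\end{theorem}

All these statements are derived from one estimate, Theorem~\ref{th:main}, in terms of the wet part of a three-dimensional convex body. For polytopes it gives much more.

\begin{theorem}\label{th:intro-polytope}
Let $b_i=1$, and let the $a_i$ be independent and uniform in a $d$-dimensional polytope with $p$ facets. Then, for every fixed plane $W$,
$$\E\,S(P,W)\le Cd^{9/2}p\log^2m.$$
If all coordinates of the $a_i$ are independent and uniform on the same interval, then the expected number of pivot steps in Theorem~\ref{th:intro-algorithm} is at most $Cd^{13/2}\log^2m$.
\end{theorem}

We do not claim that the powers of $d$ are optimal. Also, our rows are identically distributed, so the smoothed version of the question of Dadush and Huiberts is not addressed here.

\medskip

Several ingredients of the proof come from earlier work. We condition on the hyperplane of a facet, as in \cite{Bor87,ST04}, and compare two sample sizes, as in \cite{CS89}. The observation that large multipliers and large slacks together force the edges of a shadow apart is from Huiberts, Lee and Zhang~\cite{HLZ25} and Bach and Huiberts~\cite{BH25}; see also \cite{BBHK25}. We pass from log-concave measures to convex bodies by means of Ball's bodies~\cite{Bal88} and the perspective body used by Pafis~\cite{Paf26}, who covers its caps through the origin by the method of Macbeath regions \cite{ELR70,BL88,BCP93}. We apply that method only to a three-dimensional section, which avoids constants that are exponential in $d$.

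The new difficulty is that the plane may meet a facet close to the boundary of the support, where the multipliers are typically small. We measure this by a parameter $r\in(0,1]$. It costs a factor $r^{-1/2}$ in a packing argument. On the other hand, we show that such a facet must have a vertex in a fixed set whose measure is proportional to $r$. This gain is larger than the loss, and so the contributions of all scales can be summed.

\smallskip

Section~\ref{sec:depth} contains the notation and two estimates for the depth of a plane. In Section~\ref{sec:covering} we construct the covering and prove the packing lemma. Section~\ref{sec:cones} contains the proof of the main estimate. In Section~\ref{sec:programs} we deduce Theorems~\ref{th:intro-shadow}--\ref{th:intro-polytope} and discuss their sharpness.

\section{Notation and depth estimates}\label{sec:depth}

In Sections~\ref{sec:depth}--\ref{sec:cones} we fix $D\ge3$ and set $n=D-1$. We also fix a convex body $K\subseteq\R^D$ with $0\in K$, and a three-dimensional linear subspace $L$ that meets $\inter(K)$. The origin may lie on the boundary of $K$. We denote by $\mu$ the uniform probability measure on $K$, and set $K_0=K\cap L$. Volume in $L$ is denoted by $|\cdot|$.

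We use two classical inequalities. If $Q$ is a $k$-dimensional convex body with centroid $x$, then the Minkowski--Radon inequality states that
\begin{equation}\label{eq:radon}
-(Q-x)\subseteq k(Q-x).
\end{equation}
The inequality of Rogers and Shephard~\cite{RS58} for sections and projections gives
\begin{equation}\label{eq:rogers-shephard}
|K_0|\,\vol_{D-3}(\operatorname{proj}_{L^\perp}K)\le\binom D3\vol_D(K).
\end{equation}

For a non-zero linear functional $\ell$ on $\R^D$ we define the mass and the width of its cap by
$$t(\ell)=\mu(\{\ell\le0\}),\qquad\omega(\ell)=\max_{x\in K}\,(-\ell(x))\ge0.$$
The homothety of ratio $1/(1+\eta)$, centered at a point of $K$ where $\ell$ is minimal, maps $K\cap\{\ell\le\eta\omega(\ell)\}$ into $K\cap\{\ell\le0\}$. Hence
\begin{equation}\label{eq:expansion}
\mu(\{\ell\le\eta\,\omega(\ell)\})\le(1+\eta)^Dt(\ell),\qquad\eta\ge0.
\end{equation}

From now on a \emph{plane} is a two-dimensional linear subspace $\Lambda\subseteq L$. It cuts $K_0$ into two parts, and $v(\Lambda)\in[0,1/2]$ denotes the volume of the smaller part divided by $|K_0|$. The \emph{depth} of $\Lambda$ is
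$$q(\Lambda)=\min\{t(\ell):\ell\ne0,\ \ell|_\Lambda=0\}.$$

We say that $\ell$ is \emph{admissible} if $\Lambda_\ell=L\cap\ker\ell$ is a plane that meets $\inter(K)$. In this case $0<t(\ell)<1$ and $v(\Lambda_\ell)>0$, and $B_\ell=K\cap\ker\ell$ is an $n$-dimensional convex body containing the origin. Let $\pi:\ker\ell\to(\ker\ell)/\Lambda_\ell$ be the quotient map. The origin is an interior point of $\pi(B_\ell)$, and therefore
$$r(\ell)=\max\{r\in[0,1]:-r\,\pi(B_\ell)\subseteq\pi(B_\ell)\}$$
is positive. This number is small when $\Lambda_\ell$ passes close to the boundary of $B_\ell$.

The next theorem says that a plane has small depth if it is peripheral in $B_\ell$ or in $K_0$.

\begin{theorem}\label{th:depth}
For every admissible functional $\ell$,
$$q(\Lambda_\ell)\le\min\big\{4D^2\,r(\ell)\,t(\ell),\ D^3\,v(\Lambda_\ell)\big\}.$$
\end{theorem}

\begin{proof}
We drop $\ell$ from the notation and set $H=\ker\ell$.

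We start with the first bound. Since $q(\Lambda)\le t$, we may assume that $4D^2r<1$. By the maximality of $r$, there is a linear functional $\varphi$ on $H$ that vanishes on $\Lambda$ and satisfies $\max_B\varphi=1$ and $\min_B\varphi=-r$. The flat $\{x\in H:\varphi(x)=-r\}$ misses $\inter(K)$, so it lies in a hyperplane that misses $\inter(K)$. This hyperplane is different from $H$, and hence it does not contain the origin. It follows that $\varphi$ extends to a linear functional on $\R^D$ with $\varphi\ge-r$ on $K$.

Consider
$$\ell'=\varphi+\frac{Dr}{\omega}\,\ell,\qquad\Sigma=K\cap\{\ell\le\omega/D\}.$$
The functional $\ell'$ is non-zero and vanishes on $\Lambda$, and $\mu(\Sigma)\le et$ by \eqref{eq:expansion}. Let $x\in K$ with $\ell'(x)\le0$. From $\varphi(x)\ge-r$ we get $x\in\Sigma$, and from $\ell(x)\ge-\omega$ we get $\varphi(x)\le Dr$. Choose $p\in B$ with $\varphi(p)=1$ and set $\beta=(D+1)r<1$. On the subset $(1-\beta)\Sigma+\beta p$ of $\Sigma$ we have $\varphi>\beta-r=Dr$, so this subset misses $\{\ell'\le0\}$. Therefore
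$$q(\Lambda)\le t(\ell')\le\big(1-(1-\beta)^D\big)\mu(\Sigma)\le eD(D+1)\,rt\le4D^2rt.$$

For the second bound, choose a linear functional $u$ on $L$ with kernel $\Lambda$ and $|K_0\cap\{u\le0\}|=v|K_0|$. For $h\in\R$ and $y\in L^\perp$ let
$$F(h,y)=|\{x\in L:x+y\in K,\ u(x)\le h\}|.$$
The function $F$ is log-concave by the Brunn--Minkowski inequality, and $F(0,0)=v|K_0|$. So $\{F>v|K_0|\}$ is a non-empty convex set that does not contain the origin. Choose $(\alpha,\xi)\ne0$ such that $\alpha h+\ip{\xi}{y}\ge0$ on this set, and define
$$\ell''(x+y)=\alpha u(x)+\ip{\xi}{y},\qquad x\in L,\ y\in L^\perp.$$
Then $\ell''$ is non-zero and vanishes on $\Lambda$. If $\ell''(x+y)<0$, then $F(u(x),y)\le v|K_0|$. For fixed $y$, the points $x\in L$ with $x+y\in K$ that satisfy the last inequality form a set of volume at most $v|K_0|$. Integrating over $y$ and using \eqref{eq:rogers-shephard}, we obtain $t(\ell'')\le\binom D3v$.
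\end{proof}

\section{Economic coverings for caps through the origin}\label{sec:covering}

A \emph{central cap} of $K_0$ is a set $K_0\cap\{u\le0\}$, where $u$ is a non-zero linear functional on $L$. For $0<\tau\le1$ we define the relative volume of the corresponding wet part by
$$w_L(\tau)=\frac1{|K_0|}\,\Big|\bigcup\big\{\Delta:\Delta\text{ is a central cap with }|\Delta|\le\tau|K_0|\big\}\Big|.$$
This function is non-decreasing. It equals $1$ on $[1/2,1]$, because every point of $L$ lies on a plane.

We shall use the economic cap covering in the following form. Given $\kappa>0$, an inner product on $L$, with norm $\|\cdot\|$, is \emph{$\kappa$-adapted} to a plane $\Lambda$ if
\begin{equation}\label{eq:adapted}
\|z\|\le1\ \text{ for all }z\in K\cap\Lambda,\qquad\min_{z\in K_0}\ip{u}{z}\le-\kappa\ \text{ for both unit normals $u$ of $\Lambda$}.
\end{equation}

\begin{theorem}\label{th:covering}
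There is an absolute constant $\kappa\in(0,1)$ with the following property. For every $0<\tau\le1/2$ there are at most $Cw_L(\tau)/\tau$ inner products on $L$ such that, for each plane $\Lambda$ with $\tau/2<v(\Lambda)\le\tau$, one of them is $\kappa$-adapted to $\Lambda$.
\end{theorem}

For $x\in\inter(K_0)$ we set $U_x=(K_0-x)\cap(x-K_0)$, so that $x+U_x$ is the Macbeath region of $x$. We need its standard overlap property \cite{ELR70,BCP93}; see also \cite[Lemma~2.4]{AFM17}.

\begin{lemma}\label{lem:overlap}
If $x+\frac15U_x$ and $y+\frac15U_y$ intersect, then $x+\frac15U_x\subseteq y+U_y$. In particular, $U_x\subseteq5U_y$.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{th:covering}$]
Let $\Lambda$ be a plane with $\tau/2<v(\Lambda)\le\tau$. Let $\Delta=K_0\cap\{u\le0\}$ be its smaller cap, $x$ the centroid of $\Delta$, and $h=-\min_{K_0}u$. From \eqref{eq:radon} we get $\Delta-x\subseteq3U_x$ and $u(x)\le-h/4$. On $U_x$ we have $|u|\le u(x)+h\le3h/4$. Consequently,
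\begin{equation}\label{eq:sandwich}
x+\tfrac15U_x\subseteq\Delta\subseteq x+3U_x.
\end{equation}
Thus each region $x+\frac15U_x$ lies in the wet part at level $\tau$, and its volume is at least $15^{-3}\tau|K_0|/2$. A maximal disjoint family of these regions therefore has $J\le Cw_L(\tau)/\tau$ members. Denote their centers by $x_1,\ldots,x_J$. By John's theorem and \eqref{eq:sandwich}, there are centered ellipsoids $\mathcal E_j\supseteq30U_{x_j}$ with $|\mathcal E_j|\le C\tau|K_0|$. We take the inner products whose unit balls are $\mathcal E_1,\ldots,\mathcal E_J$.

Let $\Lambda$, $\Delta$ and $x$ be as above. By maximality and Lemma~\ref{lem:overlap}, we have $U_x\subseteq5U_{x_j}$ for some $j$. Since $0\in\Delta$,
$$K\cap\Lambda\subseteq\Delta\subseteq\Delta-\Delta\subseteq6U_x\subseteq\mathcal E_j.$$
This is the first condition in \eqref{eq:adapted}. Let $h_0$ and $h_1$ be the widths, in the norm of $\mathcal E_j$, of $\Delta$ and of the opposite cap in the direction normal to $\Lambda$. Since $\Delta$ fills at least a fixed fraction of $\mathcal E_j$, the width $h_0$ is bounded below by an absolute constant. A homothetic copy of $K_0$ of ratio $h_0/(h_0+h_1)$ fits into $\Delta$, and $|\Delta|\le|K_0|/2$. Hence $h_1\ge(2^{1/3}-1)h_0$, and the second condition follows.
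\end{proof}

In what follows $\kappa$ is the constant of Theorem~\ref{th:covering}, and ``adapted'' means ``$\kappa$-adapted''.

To estimate $w_L$ we use the planar bound of B\'ar\'any and Larman~\cite{BL88}: the union of all caps of area at most $\varepsilon$ of a planar convex body of area $A$ has area at most $CA^{1/3}\varepsilon^{2/3}$. The slicing argument below is a variant of the proof of \cite[Theorem~5.3]{Paf26}.

\begin{proposition}\label{prop:wet}
For every $0<\tau\le1$ we have $w_L(\tau)\le C\tau^{2/3}$.
\end{proposition}

\begin{proof}
Choose orthonormal coordinates $(y,s)\in\R^2\times\R$ on $L$. Let $K_0(s)$ be the slice of $K_0$ at height $s$, let $A$ be the largest area of a slice, and set $h=\max_{K_0}|s|$. Since $0\in K_0$, convexity gives $Ah\le3|K_0|$.

A central cap $\Delta$ contains the cone with apex $0$ over $\Delta\cap K_0(s)$. So, if $|\Delta|\le\tau|K_0|$ and $s\ne0$, the area of $\Delta\cap K_0(s)$ is at most $3\tau|K_0|/|s|$. Applying the planar bound in each slice, we find
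$$w_L(\tau)|K_0|\le C\int_{-h}^hA^{1/3}\Big(\frac{\tau|K_0|}{|s|}\Big)^{2/3}ds\le C(Ah)^{1/3}(\tau|K_0|)^{2/3}\le C\tau^{2/3}|K_0|.\qedhere$$
\end{proof}

We next show that all planes of small depth that share an adapted inner product can be detected by a single set of small measure. We use the theorem of Bronshteyn and Ivanov~\cite{BI75} in $\R^3$: a compact convex subset of the unit ball is within Hausdorff distance $\varepsilon\in(0,1)$ of the convex hull of at most $C/\varepsilon$ of its points. Together with Carath\'eodory's theorem, it shows that every set $\mathcal U$ of unit vectors has a subset $\mathcal U'$ with at most $C/\varepsilon$ elements such that
\begin{equation}\label{eq:kernel}
\min_{u'\in\mathcal U'}\ip{u'}{z}\le\ip{u}{z}+\varepsilon\qquad\text{for all }u\in\mathcal U\text{ and }\|z\|\le1.
\end{equation}

\begin{proposition}\label{prop:witness}
Fix an inner product on $L$ and $s>0$. Let $\mathcal P$ be the family of planes to which it is adapted and whose depth is at most $s$. There is a Borel set $V\subseteq K$ with
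$$\mu(V)\le CDs$$
such that every finite subset of $K$ whose convex hull meets a plane from $\mathcal P$ has a point in $V$.
\end{proposition}

\begin{proof}
For each $\Lambda\in\mathcal P$ choose $\ell_\Lambda\ne0$ that vanishes on $\Lambda$ and has $t(\ell_\Lambda)\le s$. Orient the unit normal $u_\Lambda$ of $\Lambda$ so that $\ell_\Lambda|_L=\alpha_\Lambda\ip{u_\Lambda}{\cdot}$ with $\alpha_\Lambda\ge0$. By \eqref{eq:adapted}, $\omega(\ell_\Lambda)\ge\kappa\alpha_\Lambda$.

Apply \eqref{eq:kernel} to the vectors $u_\Lambda$, with $\varepsilon=\kappa/D$. We obtain a subfamily $\mathcal P'$ of at most $CD$ planes, and we set
$$V=K\cap\bigcup_{\Lambda'\in\mathcal P'}\{\ell_{\Lambda'}\le\omega(\ell_{\Lambda'})/D\}.$$
By \eqref{eq:expansion}, each set in the union has measure at most $es$.

Suppose that a convex combination $z$ of points of $K$ lies on $\Lambda\in\mathcal P$. Then $\|z\|\le1$ and $\ip{u_\Lambda}{z}=0$, so $\ip{u_{\Lambda'}}{z}\le\kappa/D$ for some $\Lambda'\in\mathcal P'$. Thus $\ell_{\Lambda'}(z)\le\omega(\ell_{\Lambda'})/D$, and one of the points in the combination satisfies the same inequality.
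\end{proof}

The last lemma of this section is a spherical version of the length and angle argument in \cite{HLZ25}.

\begin{lemma}\label{lem:packing}
Let $0<\sigma\le1$, and let $u_1,\ldots,u_N,z_1,\ldots,z_N$ be unit vectors in $\R^3$ such that $\ip{u_i}{z_i}=0$ for all $i$, and $\ip{u_i}{z_j}\ge\sigma$ for $i\ne j$. Then $N\le5\sigma^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $N\ge3$. The cone $\{z:\ip{u_i}{z}\ge0\text{ for all }i\}$ contains $\sum_jz_j$ in its interior. It has $N$ facets, and $z_i$ lies on the $i$-th one. So the cone is pointed, and it cuts a convex polygon out of the unit sphere. Relabel its sides in cyclic order. Then $u_1,\ldots,u_N$ are the consecutive vertices of the dual spherical polygon. Both polygons have perimeter at most $2\pi$, and hence, with indices taken modulo $N$,
$$\sum_i\|z_i-z_{i+1}\|\le2\pi,\qquad\sum_i\|u_i-u_{i+1}\|\le2\pi.$$
On the other hand,
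$$\|z_i-z_{i+1}\|\,\|u_i-u_{i+1}\|\ge\ip{z_i-z_{i+1}}{u_{i+1}-u_i}\ge2\sigma.$$
The Cauchy--Schwarz inequality gives $N\sqrt{2\sigma}\le2\pi$.
\end{proof}

\section{Sections of random cones}\label{sec:cones}

Let $Y_1,\ldots,Y_m$ be independent and uniform in $K$, where $m\ge n$. An \emph{active pair} is a pair $(I,\ell)$, where $I\subseteq\{1,\ldots,m\}$ has $n$ elements and $\ell$ is a linear functional of norm one, such that
\begin{equation}\label{eq:active}
\ell(Y_i)=0\ \ (i\in I),\qquad\ell(Y_j)>0\ \ (j\notin I),\qquad\conv\{Y_i:i\in I\}\cap L\ne\varnothing.
\end{equation}
We denote the number of active pairs by $Z_m$. For $m>n$, this is almost surely the number of facets of the cone generated by $Y_1,\ldots,Y_m$ that meet $L\setminus\{0\}$.

Almost surely, all $Y_i$ lie in $\inter(K)$, any $D$ or fewer of them are linearly independent, and no hyperplane spanned by them contains $L$. Hence the functional of an active pair is admissible, and for $m>n$ it is determined by $I$. We also have $Z_n\le2$.

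\begin{theorem}\label{th:main}
For every $m\ge n$,
\begin{equation}\label{eq:main}
\E Z_m\le CD^{9/2}\int_0^1\frac{w_L(\tau)}{\tau^2}\,\min\{1,D^4m\tau\}^{1/2}\,d\tau.
\end{equation}
\end{theorem}

We shall prove that a fixed fraction of the active pairs have large multipliers and large slacks, and then count such pairs. For an admissible $\ell$ and $\delta\ge0$ define
$$\mathcal M_\delta(\ell)=\Big\{y\in(B_\ell)^n:\sum_{i=1}^n\lambda_iy_i\in\Lambda_\ell\text{ for some }\lambda_1,\ldots,\lambda_n\ge\delta\text{ with }\sum_{i=1}^n\lambda_i=1\Big\},$$
and set
$$G_\delta(\ell)=\int_{\mathcal M_\delta(\ell)}|\det(y_1,\ldots,y_n)|\,dy,$$
where the determinant and the integral are taken in $\ker\ell$.

\begin{lemma}\label{lem:multipliers}
Let $\ell$ be admissible and $\delta=r(\ell)/(48D^3)$. Then $G_\delta(\ell)\ge G_0(\ell)/16$.
\end{lemma}

\begin{proof}
We again drop $\ell$ from the notation. Set $\rho=r/6$, and let $z_0$ be the centroid of the planar convex body $B\cap\Lambda$. We first check that
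\begin{equation}\label{eq:room}
z_0-\rho B\subseteq B.
\end{equation}
Given $x\in B$, the definition of $r$ provides $x'\in B$ such that $\zeta=(x'+rx)/(1+r)$ lies in $B\cap\Lambda$. By \eqref{eq:radon}, $z_0=\frac23\zeta'+\frac13\zeta$ for some $\zeta'\in B\cap\Lambda$. Therefore
$$z_0-\rho x=\frac23\,\zeta'+\frac1{3(1+r)}\,x'+\Big(\frac r{3(1+r)}-\frac r6\Big)x+\frac r6\cdot0.$$
Since $r\le1$ and $0\in B$, this is a convex combination of points of $B$.

Let $\varepsilon_1=1/(8n^2)$ and $\varepsilon_2=2\varepsilon_1$. For $\varepsilon\in\{\varepsilon_1,\varepsilon_2\}$ define an affine map $\Theta_\varepsilon$ of $(\ker\ell)^n$ by
$$(\Theta_\varepsilon y)_i=(1-\varepsilon)y_i+\varepsilon(z_0-\rho\bar y),\qquad\bar y=\frac1n\sum_{j=1}^ny_j.$$
By \eqref{eq:room} it maps $B^n$ into itself. Its Jacobian is
$$\big((1-\varepsilon)^{n-1}(1-\varepsilon-\varepsilon\rho)\big)^n\ge(1-2\varepsilon)^{n^2}\ge\tfrac12.$$

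Next we show that $\Theta_\varepsilon(\mathcal M_0)\subseteq\mathcal M_\delta$. Suppose that $z=\sum_i\lambda_iy_i\in\Lambda$ is a convex combination. Set $\gamma=\varepsilon\rho/(1-\varepsilon)\in(0,1)$ and $\lambda_i'=(1-\gamma)\lambda_i+\gamma/n$. The terms that involve $\bar y$ cancel, and we get
$$\sum_i\lambda_i'(\Theta_\varepsilon y)_i=(1-\varepsilon)(1-\gamma)z+\varepsilon z_0\in\Lambda.$$
Moreover, $\sum_i\lambda_i'=1$ and $\lambda_i'\ge\varepsilon_1\rho/n\ge\delta$.

It remains to compare determinants. Assume that $\det y\ne0$, and write $z_0-\rho\bar y=\sum_ip_iy_i$. By multilinearity,
$$\det(\Theta_\varepsilon y)=(1-\varepsilon)^{n-1}(1+\varepsilon g)\det y,\qquad g=\sum_ip_i-1.$$
Since $2(1+\varepsilon_1g)-(1+\varepsilon_2g)=1$, we have $|1+\varepsilon_1g|+|1+\varepsilon_2g|\ge1/2$. Also $(1-\varepsilon)^{n-1}\ge1/2$. Thus
$$|\det(\Theta_{\varepsilon_1}y)|+|\det(\Theta_{\varepsilon_2}y)|\ge\tfrac14|\det y|.$$
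We integrate this over $\mathcal M_0$ and change variables in each term on the left. The result is $4G_\delta\ge G_0/4$.
\end{proof}

Let $m>n$. We call an active pair $(I,\ell)$ \emph{regular} if it has the following three properties.
\begin{itemize}
\item[(R1)] $(m-n)\,t(\ell)\le2n\,(1-t(\ell))$. In particular, $t(\ell)\le2D/m$.
\item[(R2)] $\ell(Y_j)>\omega(\ell)/(8D^2)$ for every $j\notin I$.
\item[(R3)] Some point $z_I\in L$ is a convex combination of the $Y_i$, $i\in I$, in which every coefficient is at least $r(\ell)/(48D^3)$.
\end{itemize}
Let $Z_m^*$ be the number of regular pairs.

\begin{proposition}\label{prop:regular}
If $m>n$ and $\E Z_{m-1}\le\E Z_m$, then $\E Z_m\le64\,\E Z_m^*$.
\end{proposition}

\begin{proof}
By the linear Blaschke--Petkantschin formula \cite[Theorem~7.2.1]{SW08}, Lebesgue measure on $(\R^D)^n$ is obtained, up to a constant factor, by choosing a hyperplane through the origin uniformly and then choosing $y_1,\ldots,y_n$ in it with density $|\det y|$. Hence, for every $k\ge n$,
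\begin{equation}\label{eq:bp}
\E Z_k=\binom kn\int(1-t(\ell))^{k-n}\,G_0(\ell)\,d\ell.
\end{equation}
Here $d\ell$ is a multiple of the uniform measure on the unit sphere, restricted to admissible functionals, and it does not depend on $k$.

Let $\nu$ be the measure with density $\binom mn(1-t)^{m-n}G_0$, whose total mass is $\E Z_m$. Using \eqref{eq:bp} for $k=m-1$ and $k=m$, we get
$$\int\frac{(m-n)t}{1-t}\,d\nu=m\,\E Z_{m-1}-(m-n)\,\E Z_m\le n\,\E Z_m.$$
By Markov's inequality, the set $\mathcal R$ of functionals that satisfy (R1) has $\nu(\mathcal R)\ge\E Z_m/2$.

Fix $\ell\in\mathcal R$, and let $\beta=\mu(\{0<\ell\le\omega(\ell)/(8D^2)\})$. From \eqref{eq:expansion} we see that $\beta\le t/(4D)$. The probability that $m-n$ independent points all satisfy the inequality in (R2) is therefore
$$(1-t-\beta)^{m-n}\ge(1-t)^{m-n}\Big(1-\frac{(m-n)\beta}{1-t}\Big)\ge\frac12(1-t)^{m-n}.$$
Condition (R3) says that $(Y_i)_{i\in I}\in\mathcal M_\delta(\ell)$, with $\delta=\delta(\ell)$ as in Lemma~\ref{lem:multipliers}. The computation that gave \eqref{eq:bp} now yields
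$$\E Z_m^*\ge\binom mn\int_{\mathcal R}\frac12(1-t(\ell))^{m-n}\,G_{\delta(\ell)}(\ell)\,d\ell\ge\frac{\nu(\mathcal R)}{32}\ge\frac{\E Z_m}{64}.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:count}
Let $m>n$, $0<\tau\le1/2$ and $0<r\le1$, and fix an inner product on $L$. Let $N$ be the number of regular pairs $(I,\ell)$ such that $v(\Lambda_\ell)\le\tau$, $r/2<r(\ell)\le r$, and the inner product is adapted to $\Lambda_\ell$. Then
$$\E N\le CD^{5/2}\,r^{-1/2}\min\{1,\ D^4r,\ D^4m\tau\}.$$
\end{proposition}

\begin{proof}
We first bound $N$ deterministically. For each pair $(I,\ell_I)$ that is counted, write $\ell_I|_L=\alpha_I\ip{u_I}{\cdot}$ with $\alpha_I>0$ and $\|u_I\|=1$. Let $z_I=\sum_{i\in I}\lambda_iY_i$ be the point from (R3). It is non-zero and lies in $K\cap\Lambda_{\ell_I}$. By \eqref{eq:adapted},
$$\ip{u_I}{z_I}=0,\qquad\|z_I\|\le1,\qquad\omega(\ell_I)\ge\kappa\alpha_I.$$
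Let $(J,\ell_J)$ be another such pair, and choose $i\in I\setminus J$. The functional $\ell_J$ is non-negative on the whole sample. Using (R3) for $I$ and (R2) for $J$, we get
$$\alpha_J\ip{u_J}{z_I}=\ell_J(z_I)\ge\lambda_i\,\ell_J(Y_i)\ge\frac r{96D^3}\cdot\frac{\kappa\alpha_J}{8D^2}.$$
Hence the unit vectors $u_I$ and $z_I/\|z_I\|$ satisfy the hypothesis of Lemma~\ref{lem:packing} with $\sigma=\kappa r/(768D^5)$. It follows that $N\le CD^{5/2}r^{-1/2}$.

Next we bound the probability that $N>0$. By Theorem~\ref{th:depth} and (R1), every pair that is counted satisfies
$$q(\Lambda_\ell)\le s:=8D^3\min\{r/m,\tau\}.$$
Let $V$ be the set given by Proposition~\ref{prop:witness} for our inner product and this value of $s$. It does not depend on the sample. If $N>0$, then some $Y_i$ lies in $V$. Thus
$$\mathbb P(N>0)\le\min\{1,m\mu(V)\}\le C\min\{1,D^4r,D^4m\tau\}.$$
Multiplying the two estimates, we obtain the proposition.
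\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
We use induction on $m$. The integral in \eqref{eq:main} is non-decreasing in $m$, and it is at least $1$ because $w_L=1$ on $[1/2,1]$. This settles the case $m=n$, as well as the inductive step when $\E Z_m<\E Z_{m-1}$. In the remaining case Proposition~\ref{prop:regular} applies, so it is enough to estimate $\E Z_m^*$.

Every regular pair satisfies $\tau/2<v(\Lambda_\ell)\le\tau$ and $r/2<r(\ell)\le r$ for some $\tau=2^{-j}$, $j\ge1$, and some $r=2^{-k}$, $k\ge0$. One of the inner products that Theorem~\ref{th:covering} provides for $\tau$ is adapted to $\Lambda_\ell$. Set $\theta(\tau)=\min\{1,D^4m\tau\}$. Proposition~\ref{prop:count} gives
$$\E Z_m^*\le CD^{5/2}\sum_{\tau=2^{-j}}\frac{w_L(\tau)}{\tau}\sum_{r=2^{-k}}r^{-1/2}\min\{D^4r,\theta(\tau)\}.$$
The terms of the inner sum decay geometrically on both sides of $r=\theta(\tau)/D^4$, so this sum is at most $CD^2\theta(\tau)^{1/2}$. Finally, $w_L$ and $\theta$ are non-decreasing, and hence
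$$\frac{w_L(\tau)}{\tau}\,\theta(\tau)^{1/2}\le2\int_\tau^{2\tau}\frac{w_L(x)}{x^2}\,\theta(x)^{1/2}\,dx.$$
Summing over $j\ge1$ gives \eqref{eq:main}, with a constant that does not depend on the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:body}
For every convex body $K\subseteq\R^D$ with $0\in K$, every three-dimensional subspace $L$ and every $m\ge n$,
$$\E Z_m\le CD^{35/6}m^{1/3}.$$
\end{corollary}

\begin{proof}
If $L$ misses $\inter(K)$, then $Z_m=0$ almost surely. Otherwise we combine Theorem~\ref{th:main} and Proposition~\ref{prop:wet} with the inequality
$$\int_0^1\tau^{-4/3}\min\{1,M\tau\}^{1/2}\,d\tau\le9M^{1/3},$$
applied with $M=D^4m$.
\end{proof}

\section{Shadow bounds and pivot estimates}\label{sec:programs}

We now take $D=d+1$, so that $n=d$. Definition \eqref{eq:active} makes sense for any vectors $Y_1,\ldots,Y_m\in\R^{d+1}$. When any $d$ of them are linearly independent, $Z_m$ is unchanged if each $Y_i$ is multiplied by a positive number. So only the distribution of the directions matters, and we can use two known constructions.

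\begin{lemma}\label{lem:lift}
{\rm(i)} Let $f$ be an upper semicontinuous log-concave density on $\R^d$. The closure of
$$\{(y,s)\in\R^d\times(0,\infty):s^{d+1}\le f(y/s)\}$$
is a convex body containing the origin. If $(y,s)$ is uniform in this body, then $y/s$ has density $f$.

{\rm(ii)} Let $f$ be a log-concave density on $\R^D$ that is positive everywhere. The star body whose radial function $\varrho$ is given by $\varrho(\vartheta)^D=D\int_0^\infty s^{D-1}f(s\vartheta)\,ds$ is a convex body.
\end{lemma}

Part (i) is \cite[Lemma~4.1]{Paf26}. Part (ii) is Ball's theorem \cite{Bal88}; see \cite[Section~2.5]{BGVV14}.

\begin{theorem}\label{th:logconcave}
Let $Y_1,\ldots,Y_m$ be independent and identically distributed in $\R^{d+1}$. Assume that $Y_i=(X_i,1)$, where $X_i$ has a log-concave density on $\R^d$, or that $Y_i$ has a log-concave density on $\R^{d+1}$. Then $\E Z_m\le Cd^6m^{1/3}$ for every three-dimensional subspace $L$.
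\end{theorem}

\begin{proof}
In the first case, $Y_i$ has the same distribution of directions as a uniform point of the body in Lemma~\ref{lem:lift}(i), and Corollary~\ref{cor:body} applies. In the second case, if the density $f$ is positive, then polar integration shows that the same is true for the body in Lemma~\ref{lem:lift}(ii). A general $f$ is the limit in $L^1$ of its convolutions with Gaussian densities, which are positive and log-concave. Since $Z_m\le2\binom md$ almost surely, the estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:intro-section}$]
Set $Q=\conv\{X_1,\ldots,X_m\}$, $Y_i=(X_i,1)$ and $L=\operatorname{span}(W\times\{1\})$. Almost surely $Q$ is simplicial and no facet hyperplane contains $W$. Each edge of $Q\cap W$ lies in a facet of $Q$, and each facet contains at most one such edge. A facet that meets $W$ gives an active pair. So the number of edges is at most $Z_m$, and we apply Theorem~\ref{th:logconcave}.
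\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~$\ref{th:intro-shadow}$]
Set $Y_i=(a_i,b_i)$ and $L=W\times\R$. Almost surely any $d+1$ of the $Y_i$ are linearly independent. Then, at each vertex $x$ of $P$, the set $I$ of tight constraints has exactly $d$ elements and determines $x$. The functional $\ell(a,b)=b-\ip{a}{x}$ vanishes at $Y_i$ for $i\in I$ and is positive at the other $Y_j$.

If $x$ maximizes a non-zero objective $c'\in W$, then by duality $c'=\sum_{i\in I}\lambda_ia_i$, where the $\lambda_i$ are non-negative and not all zero. Thus $\sum_{i\in I}\lambda_iY_i\in L$. After normalizing $\lambda$ and $\ell$, we see that $(I,\ell)$ is active. Hence
\begin{equation}\label{eq:shadow-active}
S(P,W)\le Z_m,
\end{equation}
and the bound follows from Theorem~\ref{th:logconcave}.
\end{proof}

We now recall the algorithm. It is Borgwardt's dimension-by-dimension method \cite{Bor82,Bor87}, followed by Vershynin's interpolation of the right-hand side \cite{Ver09}. This combination appears in \cite{Sch14} and \cite[Section~4]{DH20}.

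Permute the coordinates so that $c_1\ne0$, and set $a_{i,d+1}=1-b_i$. For $1\le j\le d+1$ let
$$P_j=\{x\in\R^j:a_{i,1}x_1+\cdots+a_{i,j}x_j\le1,\ 1\le i\le m\},$$
and for $j\le d$ let $c^{(j)}=(c_1,\ldots,c_j)$. Each $P_j$ contains the origin, $P_{j-1}$ is the slice $x_j=0$ of $P_j$, and $P$ is the slice $x_{d+1}=1$ of $P_{d+1}$.

Stage $1$ maximizes $c^{(1)}$ on the interval $P_1$. For $j\ge2$, the optimal basis of stage $j-1$ defines an edge of $P_j$ that is optimal for the objective $(c^{(j-1)},\theta)$, for one real number $\theta$. Stage $j$ moves $\theta$ monotonically to $c_j$ if $j\le d$, and to $+\infty$ if $j=d+1$. It follows the optimal vertex by the shadow vertex rule.

If a stage $j\le d$ finds an unbounded ray, then its direction $y$, padded with zeros, satisfies $\ip{a_i}{y}\le0$ for all $i$ and $\ip{c}{y}>0$. So the dual program is infeasible, and the algorithm stops. If all $b_i$ equal $1$, then $P_d=P$ and the algorithm ends with stage $d$. Otherwise stage $d+1$ stops when its path crosses the hyperplane $x_{d+1}=1$, and the crossing point is optimal for \eqref{eq:lp}. If the path ends earlier, then its last vertex maximizes $x_{d+1}$ on $P_{d+1}$ with a value smaller than $1$, and $P$ is empty.

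\begin{proof}[Proof of Theorem~$\ref{th:intro-algorithm}$]
In each stage $j\ge2$ that is performed, the rows of $P_j$ are independent and have a common log-concave density on $\R^j$, by Pr\'ekopa's theorem on marginals. The objectives of this stage lie in the plane
$$W_j=\operatorname{span}\{(c^{(j-1)},0),e_j\}\subseteq\R^j,$$
which does not depend on the rows. Almost surely $P_j$ is simple, and no non-zero vector of $W_j$ is a linear combination of $j-2$ rows. So the path is well defined and visits no vertex twice, and the stage takes at most $S(P_j,W_j)+1$ pivot steps. We apply Theorem~\ref{th:intro-shadow} to each $P_j$ and sum over $2\le j\le d+1$. (For $j=d+1$ we may have $m=j$; the bound \eqref{eq:shadow-active} and Theorem~\ref{th:logconcave} remain valid in this case.)
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:intro-polytope}$]
Let $T$ be the polytope and set $K=\conv(\{0\}\cup(T\times\{1\}))$. A uniform point of $K$ has the same distribution of directions as $(a_i,1)$. Let $L=W\times\R$; we may assume that it meets $\inter(K)$. Then $K_0$ is the cone over the polygon $T\cap W$, which has at most $p$ sides. Central caps of $K_0$ are cones over caps of this polygon and have the same relative volume.

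Normalize the area of the polygon to be $1$, and divide it into at most $p$ triangles. In a triangle of area $A>\tau$, the caps of area at most $\tau$ cover a set of area at most $C\tau\log(eA/\tau)$, by \cite{BL88}. A triangle of area $A\le\tau$ contributes at most $\tau$. Therefore
$$w_L(\tau)\le Cp\,\tau\log(e/\tau).$$
Theorem~\ref{th:main} and \eqref{eq:shadow-active} now give
$$\E\,S(P,W)\le CD^{9/2}p\log^2(eD^4m)\le Cd^{9/2}p\log^2m.$$
If the entries are independent and uniform on an interval, then the rows of $P_j$ are uniform in a cube with $2j$ facets. Summing over $j\le d$ proves the second assertion.
\end{proof}

We close the paper by showing that the exponent $1/3$ in Theorems~\ref{th:intro-shadow} and~\ref{th:intro-section} cannot be decreased. Let $B_2^2$ denote the unit disc.

\begin{theorem}\label{th:cylinder}
Let $d\ge2$ and $b_i=1$, let $a_1,\ldots,a_m$ be independent and uniform in $B_2^2\times[-1,1]^{d-2}$, and let $W=\R^2\times\{0\}$. There is a constant $\gamma_d>0$, depending only on $d$, such that $\E\,S(P,W)$ and the expected number of edges of $\conv\{a_1,\ldots,a_m\}\cap W$ are both at least $\gamma_dm^{1/3}-1$.
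\end{theorem}

\begin{proof}
Set $Q=\conv\{a_1,\ldots,a_m\}$, and let $z\in W$ have norm $1-h$, where $0<h\le1$. The cylinder contains the box centered at $z$ with half-sides $h/4$ in the radial direction, $\sqrt h/2$ in the tangential direction, and $1$ in the remaining directions. Each of the $2^d$ orthants of this box has probability $h^{3/2}/(2^{d+1}\pi)$. If all of them contain a sample point, then almost surely $z\in\inter(Q)$. Hence
\begin{equation}\label{eq:miss}
\mathbb P(z\notin\inter(Q))\le2^d\exp\big(-mh^{3/2}/(2^{d+1}\pi)\big).
\end{equation}
Let $A$ be the area of the part of the disc $B_2^2\times\{0\}$ that lies outside $Q$. Integrating \eqref{eq:miss} we get $\E A\le C_dm^{-2/3}$, where $C_d$ depends only on $d$.

Let $N$ be the number of edges of $Q\cap W$ if $0\in\inter(Q)$, and let $N=0$ otherwise. If $0\in\inter(Q)$, then the projection of $P$ onto $W$ is the polar of $Q\cap W$. Thus $N\le S(P,W)$ in all cases. A convex $N$-gon in the unit disc has area at most $\frac N2\sin\frac{2\pi}N$, and therefore
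$$(N+1)^{-2}\le CA+\mathbf 1_{\{0\notin\inter(Q)\}}.$$
Taking expectations, and using \eqref{eq:miss} with $z=0$, we obtain $\E(N+1)^{-2}\le C_d'm^{-2/3}$. By Jensen's inequality, $\E N+1\ge\gamma_dm^{1/3}$.
\end{proof}

\begin{remark}\rm
Independence and the existence of a density are not enough for Theorem~\ref{th:intro-shadow}. Goldfarb's cube \cite{Gol83,AZ99} has $2d$ facets and a planar projection with $2^d$ vertices. Draw the constraints from an equal mixture of uniform measures on very small balls around its $2d$ constraint vectors. If $m\ge Cd\log d$, then with probability at least $1/2$ every ball is hit. In that case $P$ is close to the cube, and its projection has at least $2^d$ vertices.
\end{remark}

\medskip

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 90C05, 52A22; Secondary 52A23, 60D05, 68Q87.

\smallskip

\noindent\textbf{Keywords.} Simplex method, average-case analysis, shadow vertex rule, log-concave measures, random polytopes, economic cap coverings.

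\end{document}
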